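\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\slot}{\operatorname{sl}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\NTP}{\textup{NTP}_2}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}

\begin{document}

\title{Distal expansions of the real field by compact sets of infinite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
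\maketitle

\begin{abstract}
We construct compact nowhere dense sets $X\subseteq\R$ of infinite Cantor--Bendixson rank, both countable and uncountable, such that $\langle\R;+,\cdot,X\rangle$ is distal and hence NIP. This answers two questions of Walsberg and shows that an NIP expansion of the real field need not have d-minimal open core. We also determine, up to homeomorphism, all compact nowhere dense subsets of $\R$ that can be defined in a distal, NIP, or $\NTP$ expansion of $\langle\R;+,<\rangle$.
\end{abstract}

\section{Introduction}

This article determines how complicated a compact nowhere dense subset of the line can be, as a topological space, if it is definable in an NIP expansion of $\langle\R;+,<\rangle$. We first describe the problem and what was known about it. Definitions are collected at the end of this section.

An expansion of the real line is \emph{d-minimal} if, in every model of its theory, each unary definable set is the union of an open set and finitely many discrete sets (see \cite{Miller}). The basic example which is not o-minimal is $\langle\R;+,\cdot,2^{\Z}\rangle$, studied in \cite{vdD} and shown to be NIP in \cite{GH}. In a d-minimal structure every definable nowhere dense subset of $\R$ has finite Cantor--Bendixson rank, and so is countable. Walsberg asked the following in \cite[Section 2.1]{W}, expecting a positive answer.

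\begin{quest}\label{question}
Can an NIP expansion of $\langle\R;+,<\rangle$ define a nowhere dense subset of $\R$ of infinite Cantor--Bendixson rank? Can it define an uncountable nowhere dense subset of $\R$?
\end{quest}

The problem was raised again in 2026 by And\'ujar Guerrero \cite[Question 9.6]{AG}, who asked whether every $\NTP$, or just every NIP, expansion of $\langle\R;+,<\rangle$ has d-minimal open core.

Earlier work leaves little room for an example. Dolich and Goodrick \cite{DG} proved that in a strong expansion no definable discrete set has an accumulation point. Hieronymi and Walsberg \cite{HW} proved that an $\NTP$ expansion defines no Cantor set. Walsberg \cite{W} showed that the open core of an NIP expansion is generically locally o-minimal. And\'ujar Guerrero \cite{AG} showed that the open core of an $\NTP$ expansion defines only constructible sets, and that such an expansion defines no well-ordered set of order type $\omega^\omega$ or more. In the other direction, the real field can be expanded by a Cantor set while keeping some topological tameness \cite{FKMS,H}, but by \cite{HW} these structures are never $\NTP$.

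Write $X^{(k)}$ for the $k$th Cantor--Bendixson derivative of $X$, and $X^{(\omega)}=\bigcap_k X^{(k)}$. Our results are as follows.

\begin{enumerate}
\item For every infinite compact zero-dimensional metrizable space $K$ there is a compact nowhere dense $X\subseteq\R$ such that $X^{(\omega)}$ is homeomorphic to $K$ and $\langle\R;+,\cdot,X\rangle$ is distal (Theorem~\ref{main}).
\item Both parts of Question~\ref{question} have a positive answer, and there are distal expansions of the real field whose open core is not d-minimal (Corollary~\ref{answer}).
\item A compact zero-dimensional metrizable space $Z$ is homeomorphic to a subset of $\R$ definable in an $\NTP$ expansion of $\langle\R;+,<\rangle$ if and only if, for each $k\in\N$, the isolated points of $Z^{(k)}$ are dense in $Z^{(k)}$. In that case the structure can be taken to be a distal expansion of the real field (Theorem~\ref{classification}).
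\end{enumerate}

The real field may be replaced here by any o-minimal expansion of it which has a countable language or is exponentially bounded.

The problem is related to the main lemma of \cite[Section 2.2]{DG}. There one takes discrete sets $D_n$ at ever smaller scales and forms $Y_{n+1}=Y_n+D_{n+1}$. From a point of $Y_n$ one can read off each of its $n$ displacements, and these can be chosen independently, which gives an inp-pattern of infinite depth. However, the formula which reads the $j$th displacement mentions $Y_{j-1}$, so the argument threatens NIP only if one formula serves for all $j$. Our construction has a similar nested form. We build sets $X_0\supseteq X_1\supseteq\cdots$ in which $X_k$ comes from $X_{k+1}$ by adding small displacements. These are made on both sides, each at its own scale, and in an order which repeatedly sweeps across the whole set. The main work is a quantifier elimination for the resulting tower (Theorem~\ref{qe}).

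Several ideas are borrowed. Rapidly decreasing scales are used as in \cite{FM,FKMS,H}. Reducing NIP to the structure induced on a predicate, by way of formulas quantifying only over the predicate, is the method of \cite{CS1}. Trees linked by unary functions were used to build NIP theories in \cite{KS}. Finally, our padding of a tree is analogous to the replacement of each point of a linear order by a copy of $\Z$, which hides the order from formulas of low complexity (see \cite{AK}).

\subsection{Basic definitions and notation}

Definable sets may use parameters. A collection of sets is \emph{uniformly definable} if all of its members are defined by instances of one formula. The \emph{open core} of an expansion of $\langle\R;<\rangle$ is the reduct generated by its closed definable sets. A \emph{Cantor set} is a nonempty compact nowhere dense subset of $\R$ without isolated points. ``Increasing'' means strictly increasing.

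\begin{definition}
A formula $\xi(\bar x;\bar y_1,\ldots,\bar y_n)$ is a \emph{strong honest definition} for $\varphi(\bar x;\bar y)$ if for every $\bar a$ and every finite set $S$ of parameters with $|S|\geq2$ there are $\bar b_1,\ldots,\bar b_n\in S$ such that $\xi(\bar x;\bar b_1,\ldots,\bar b_n)$ holds of $\bar a$ and implies the $\varphi$-type of $\bar a$ over $S$.
\end{definition}

For each size of $S$ this is a first-order condition, so it can be checked in any one model. Distality was introduced by Simon \cite{Simon}. We need only the following facts, which are due to \cite{Simon,CS2,ACGZ} and are collected in \cite[Sections 1.1--1.3]{ACGZ}.

\begin{fact}\label{distal}
For a complete theory the following are equivalent:
\begin{enumerate}
\item The theory is distal.
\item If $(a_i)_{i\in\Q}$ is an indiscernible sequence of tuples and $(a_i)_{i\neq0}$ is indiscernible over a tuple $b$, then $\tp(a_0/b)=\tp(a_1/b)$.
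\item Every formula has a strong honest definition.
\item Every formula $\varphi(x;\bar y)$ with $x$ a single variable has a strong honest definition.
\end{enumerate}
Distal theories are NIP, hence $\NTP$. Distality is preserved by adding imaginary sorts and by passing to the structure induced on a sort.
\end{fact}

\section{General results}

\subsection{Expansions of o-minimal structures}

\textbf{Throughout the paper, $\mc R$ is an o-minimal expansion of the real field in a language $\mc L$.} If $\mc X$ is a relational structure with universe $X\subseteq\R$, then $\langle\mc R,\mc X\rangle$ is the expansion of $\mc R$ by $X$ and the relations of $\mc X$. The goal of this subsection is the following criterion.

\begin{thm}\label{transfer}
Let $X\subseteq\R$ be infinite and bounded, and let $\mc X$ be a distal structure on $X$. Suppose that:
\begin{enumerate}
\item If $Y\subseteq\R^n$ is definable in $\mc R$, then $Y\cap X^n$ is definable in $\mc X$; and
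\item For each formula of $\mc X$, the unions of chains of sets defined by its instances are uniformly definable in $\mc X$.
\end{enumerate}
Then $\langle\mc R,\mc X\rangle$ is distal. If $X$ is countable, then every subset of $\R$ definable in $\langle\mc R,\mc X\rangle$ has interior or is countable.
\end{thm}

We assume the hypotheses of the theorem for the rest of the subsection. The variables $x,y,z$ range over $X$, and $a,b$ range over $\R$. A formula is \emph{bounded} if it is built from $\mc L$-formulas (in variables of either kind) and $\mc X$-formulas by means of connectives and quantifiers over $X$. We will use the following consequence of cell decomposition.

\begin{quote}
$(*)$ Every $\mc L$-formula $\varphi(\bar x,\bar a,b)$ is equivalent to a Boolean combination of $\mc L$-formulas without $b$ and formulas $f(\bar x,\bar a)<b$ and $f(\bar x,\bar a)>b$, where the functions $f$ are total and $\emptyset$-definable in $\mc R$.
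\end{quote}

\begin{lem}\label{traces}
If $\psi(\bar x,\bar a)$ is bounded, then the sets $\psi(X^n,\bar a)$ are uniformly definable in $\mc X$.
\end{lem}

\begin{proof}
Uniform definability is preserved by Boolean operations and projections, so we may assume that $\psi$ is an $\mc L$-formula. We induct on the number of real parameters, for all $n$ at once. With no parameters, use hypothesis (1). For the inductive step, by $(*)$ and symmetry it suffices to treat the sets $\{\bar x: f(\bar x,\bar a)<b\}$. Such a set is the union of the chain of sets
\[\{\bar x: f(\bar x,\bar a)\leq f(\bar y,\bar a)\},\qquad\text{where }\bar y\in X^n\text{ and }f(\bar y,\bar a)<b.\]
These are uniformly definable by induction, and we apply hypothesis (2).
\end{proof}

\begin{lem}\label{cells}
Let $\psi(b,\bar a)$ be bounded.
\begin{enumerate}
\item There is a bounded formula $C(b,\bar a,\bar z)$ such that, for each $\bar a$, the sets $C(\R,\bar a,\bar z)$ are convex, they cover $\R$, and $\psi(b,\bar a)$ has constant truth value on each of them.
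\item The formula $\exists b\,\psi(b,\bar a)$ is equivalent to a bounded formula.
\end{enumerate}
Consequently every formula of $\langle\mc R,\mc X\rangle$ is equivalent to a bounded formula.
\end{lem}

\begin{proof}
Let $\bar x$ list the $X$-variables in $\psi$. By $(*)$ we may assume that $b$ occurs only in subformulas $f_i(\bar x,\bar a)<b$ and $f_i(\bar x,\bar a)>b$, for $1\leq i\leq r$. By Lemma~\ref{traces} there are $\mc X$-formulas $U_i(\bar x,\bar z)$ and $V_i(\bar x,\bar z)$ such that for all $b,\bar a$ some $\bar z$ satisfies
\[\forall\bar x\bigwedge_i\Big[\big(U_i(\bar x,\bar z)\leftrightarrow f_i(\bar x,\bar a)<b\big)\wedge\big(V_i(\bar x,\bar z)\leftrightarrow f_i(\bar x,\bar a)>b\big)\Big].\]
Let $C(b,\bar a,\bar z)$ be this formula. It defines a convex set of $b$'s. Substituting $U_i$ and $V_i$ for the corresponding subformulas of $\psi$ gives a bounded formula $\psi'(\bar a,\bar z)$ which is equivalent to $\psi$ whenever $C$ holds. This proves (1).

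Since $\exists b\,\psi$ is equivalent to $\exists\bar z(\psi'\wedge\exists b\,C)$, for (2) we need only treat $\exists b\,C$. Given $\bar a$ and $\bar z$, let $P$ be the set of all values $f_i(\bar x,\bar a)$ for which $U_i(\bar x,\bar z)$ holds, and define $Q$ in the same way from the $V_i$. We claim that $\exists b\,C$ is equivalent to the disjunction of two bounded conditions:
\begin{enumerate}
\item[(a)] $C$ holds for some $b$ of the form $f_i(\bar x,\bar a)+y-y'$, or of the form $1/(y-y')$ with $y\neq y'$.
\item[(b)] Each $V_i(\cdot,\bar z)$ is the complement of $U_i(\cdot,\bar z)$, the sets $P$ and $Q$ are nonempty, $P<Q$, $P$ has no maximum, and $Q$ has no minimum.
\end{enumerate}
If (b) holds, then $\sup P$ satisfies $C$. Conversely, suppose that $b$ satisfies $C$. If $b$ is one of the values $f_i(\bar x,\bar a)$, then (a) holds. Otherwise $V_i$ is the complement of $U_i$, we have $P<b<Q$, and every number strictly between $P$ and $Q$ satisfies $C$. As $X$ is infinite and bounded, it has arbitrarily small nonzero differences of either sign. So (a) holds if $P$ has a maximum, if $Q$ has a minimum, or if one of the two is empty. In the remaining case (b) holds.

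The last assertion follows by induction on formulas.
\end{proof}

The proof of the theorem is now modeled on that of \cite[Proposition 1.9]{ACGZ}.

\begin{proof}[Proof of Theorem~\ref{transfer}]
The statement about countable $X$ follows from Lemma~\ref{cells}. For distality, we find a strong honest definition for a given formula $\psi(b;\bar a)$. Take $C$ as in Lemma~\ref{cells}, write $\bar z=\bar z_1\bar z_2$, and put
\[D(b,\bar a_1,\bar a_2,\bar z):=C(b,\bar a_1,\bar z_1)\wedge C(b,\bar a_2,\bar z_2).\]
Let $\psi^1=\psi$ and $\psi^0=\neg\psi$. For $\iota\in\{0,1\}$ let
\[W^\iota(\bar a_1,\bar a_2,\bar a)=\{\bar z:\forall b\,(D(b,\bar a_1,\bar a_2,\bar z)\rightarrow\psi^\iota(b,\bar a))\}.\]
By the two lemmas, these sets are uniformly definable in $\mc X$. Add to $\mc X$ an imaginary sort for their canonical parameters. Then $W^\iota(\bar a_1,\bar a_2,\bar a)$ is defined by $\chi(\bar z;e^\iota(\bar a_1,\bar a_2,\bar a))$, where $\chi$ is a fixed formula of $\mc X$ and the functions $e^\iota$ are $\emptyset$-definable in $\langle\mc R,\mc X\rangle$. Let $\xi(\bar z;v_1,\ldots,v_n)$ be a strong honest definition for $\chi$.

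Let $b_0\in\R$ and let $S$ be finite with $|S|\geq2$. For each $\bar a\in S$ choose an instance of $C(b,\bar a,\cdot)$ satisfied by $b_0$. The intersection of these finitely many convex sets is the intersection of two of them, say $D(\R,\bar a_1,\bar a_2,\bar z_0)$. For each $\bar a\in S$, the tuple $\bar z_0$ lies in exactly one of the two sets $W^\iota(\bar a_1,\bar a_2,\bar a)$. In particular, the set of all $e^\iota(\bar a_1,\bar a_2,\bar a)$, for $\iota\in\{0,1\}$ and $\bar a\in S$, has at least two elements. Applying $\xi$ to $\bar z_0$ and this set, we obtain $\iota_j\in\{0,1\}$ and $\bar a'_j\in S$ such that
\[\exists\bar z\,\Big[D(b,\bar a_1,\bar a_2,\bar z)\wedge\xi\big(\bar z;e^{\iota_1}(\bar a_1,\bar a_2,\bar a'_1),\ldots,e^{\iota_n}(\bar a_1,\bar a_2,\bar a'_n)\big)\Big]\]
holds of $b_0$ and implies its $\psi$-type over $S$. Only $2^n$ formulas arise in this way. They can be merged into one by using equalities between extra parameters from $S$ to select among them.
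\end{proof}

\subsection{Towers of trees}

We now describe the structures to which Theorem~\ref{transfer} will be applied.

\begin{definition}
Consider a rooted tree in which each node has either no children, or a left and a right child. The nodes with children are called \emph{events}. A \emph{timed tree} is such a tree together with an ordering $\prec$ of its events, of type $\omega$, in which each event comes after its ancestors.
\end{definition}

We think of a timed tree as a process which starts with one thread, and in which each event splits one thread in two. We denote it by $(X,E)$, where $E$ is the set of events and $X$ is the set of maximal branches, ordered from left to right by $<$. If $x\neq y$, then $x\wedge y$ is the event at which $x$ and $y$ part. We put $x\wedge x=\infty$, which comes after all events. The set $X$ is a compact zero-dimensional metrizable space, in which $x_n\to x$ if and only if $x_n\wedge x\to\infty$. For $u\in E$, let $u^-$ be the greatest branch through its left child and $u^+$ the least branch through its right child. Thus $u^-$ and $u^+$ are consecutive, and $u=u^-\wedge u^+$. We will often use the following:
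\begin{equation}\label{ultra}
\text{if }x\wedge z\prec x\wedge x',\text{ then }x'\wedge z=x\wedge z\text{ and }(x'<z\Leftrightarrow x<z).
\end{equation}

\begin{definition}\label{padding}
Let $(X,E)$ be a timed tree. Let $T\supseteq E$ be an ordering of type $\omega$ which extends $\prec$ and has the same first element as $E$, and in which the distance between consecutive elements of $E$ tends to infinity. Elements of $T$ are called \emph{slots}, and elements of $T\setminus E$ are called \emph{sweeps}. For $t\in T$, the \emph{$t$-threads} are the classes of the equivalence relation $c\wedge d\succ t$ on $X$. They are convex, and there are finitely many of them.

The \emph{padding} $(\widehat X,\widehat E)$ of $(X,E)$ along $T$ is the timed tree obtained by going through the slots in order. At a slot in $E$ we perform that event. At a sweep $t$ we take the $t$-threads from left to right, and each of them splits twice, shedding a new branch first on its left and then on its right. The new branches never split, and are called \emph{leaves}.
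\end{definition}

Here is an explicit description. For $c\in X$, a sweep $t$, and a \emph{sign} $\sigma\in\{-,+\}$, let $\langle c,t,\sigma\rangle$ be the leaf shed on side $\sigma$ by the $t$-thread of $c$, and let $[c,t,\sigma]$ be the event which sheds it. Both depend on $c$ only through its $t$-thread. Then $\widehat X$ consists of $X$ and the leaves, and $\widehat E$ consists of $E$ and the events $[c,t,\sigma]$. Define $\slot:\widehat E\to T$ by $\slot[c,t,\sigma]=t$, and $\slot(e)=e$ for $e\in E$. Events are ordered first by their slots, then by the positions of their threads, and then with $-$ before $+$.

For a leaf $x=\langle c,t,\sigma\rangle$, put $\beta(x)=[c,t,\sigma]$, and call every point of the $t$-thread of $c$ a \emph{source} of $x$. For $x\in X$, put $\beta(x)=\infty$ and let $x$ be its own only source. If $x\neq y$ in $\widehat X$ have sources $c$ and $d$, then
\begin{equation}\label{meet}
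x\wedge y=\min\{\beta(x),\ \beta(y),\ c\wedge d\}.
\end{equation}
Moreover $x<y$ if and only if this minimum is $\beta(x)$ and $x$ has sign $-$, or it is $\beta(y)$ and $y$ has sign $+$, or it is $c\wedge d$ and $c<d$. We regard this rule as part of \eqref{meet}.

The leaves are isolated, and each $c\in X$ is the limit of the leaves $\langle c,t,\sigma\rangle$. So $X$ is the Cantor--Bendixson derivative of $\widehat X$, and the isolated points are dense in $\widehat X$.

\begin{definition}
A \emph{tower} is a sequence $\mc T=(X_k,E_k,T_k)_{k\in\N}$ in which $(X_k,E_k)$ is the padding of $(X_{k+1},E_{k+1})$ along $T_k$, for every $k$.
\end{definition}

Thus $X_k=X_0^{(k)}$. Towers will be constructed in Section~\ref{existence}. We view a tower as a structure with sorts $X_k$, $E_k$, $T_k$ and, for each $k$, the following \emph{symbols of level $k$}:
\begin{itemize}
\item the orderings of $X_k$, $E_k$, and $T_k$, with constants for their least elements and for the greatest element of $X_k$;
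\item the meet $X_k^2\to E_k$, and the maps $u\mapsto u^-$ and $u\mapsto u^+$ from $E_k$ to $X_k$;
\item the inclusions $X_{k+1}\to X_k$, $E_{k+1}\to E_k$, and $E_{k+1}\to T_k$, with predicates for their images;
\item the maps $\slot:E_k\to T_k$ and $\beta:X_k\to E_k$, a predicate for the leaves of sign $+$, and the map $\pi:X_k\to X_{k+1}$ taking a point to its least source;
\item the maps $t\mapsto t\pm1$ on $T_k$, and the map $T_k\to E_{k+1}$ taking $t$ to the last event $\lfloor t\rfloor\preceq t$.
\end{itemize}
Where a function is undefined or has value $\infty$, its symbol is interpreted as the least element of the target sort. We continue to write $\infty$ in informal statements.

Notice that the meet is the only function symbol which is not unary. The operations $\langle c,t,\sigma\rangle$ and $[c,t,\sigma]$ are definable, but they are deliberately left out of the language. The description of the padding above, including \eqref{ultra} and \eqref{meet}, is first-order and so holds in every model of $\Th(\mc T)$.

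\begin{thm}\label{qe}
The theory of any tower $\mc T$ has quantifier elimination.
\end{thm}

\textbf{Until the end of the proof, $M$ and $N$ are models of $\Th(\mc T)$, $N$ is $|M|^+$-saturated, $A$ is a substructure of $M$, and $g:A\to N$ is an embedding.} It suffices to show that $g$ preserves existential formulas. We will first extend $g$ at a deep level, respecting only the tree structure. We then pass the extension through the paddings, and find that it respects more symbols at each step.

\begin{definition}
A partial map $f$ from $X_k(M)$ to $X_k(N)$ is \emph{good} if it is increasing, agrees with $g$ where both are defined, and satisfies
\[x\wedge y\preceq z\wedge w\iff f(x)\wedge f(y)\preceq f(z)\wedge f(w).\]
A \emph{$k$-map} is a good map whose domain $D$ contains $X_k(A)$.
\end{definition}

A $k$-map induces an increasing map, also written $f$, on the set of events $E(D)=\{x\wedge y:x,y\in D,\ x\neq y\}$. Since $u=u^-\wedge u^+$, this extends $g$ on $E_k(A)$.

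\begin{lem}\label{slots}
Let $f$ be a $(k+1)$-map with domain $D$. There is an increasing map $h:T_k(M)\to T_k(N)$, extending $g$ on $T_k(A)$ and $f$ on $E(D)$, such that $h(t+1)=h(t)+1$ for all $t$, and $h(t)$ is an event if and only if $t\in E(D)$.
\end{lem}

\begin{proof}
Call a maximal set of slots at finite distance from one another a \emph{galaxy}. Every galaxy except the first is ordered like $\Z$ and contains at most one event. The set $T_k(A)$ is a union of galaxies, including the first, and $g$ maps each of them onto a galaxy. The events in $T_k(A)$ are exactly the elements of $E_{k+1}(A)$.

Let $e\in E(D)\setminus A$ and $t\in T_k(A)$. Then
\[e\preceq t\iff e\preceq\lfloor t\rfloor\iff f(e)\preceq\lfloor g(t)\rfloor\iff f(e)\preceq g(t).\]
Also $f(e)\neq g(t)$, as otherwise $t$ would be an event of $A$ with $f(t)=f(e)$. So $g\cup f$ is increasing. The elements of $E(D)\setminus A$ lie in distinct galaxies outside $A$, and their images lie in distinct galaxies outside $g(A)$. Define $h$ on these galaxies by $h(e+n)=f(e)+n$.

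We map the remaining galaxies, one at a time, onto galaxies containing no event. To see that this is possible, let $t\prec t'$ be slots of $N$ at infinite distance. The part of the galaxy of $t'$ below $t'$ contains at most one event. Hence there are arbitrarily long finite intervals of sweeps between $t$ and $t'$, arbitrarily far from both. By saturation, if $U\prec V$ are sets of at most $|M|$ galaxies with $U\neq\emptyset$, then some galaxy without events lies strictly between $U$ and $V$.
\end{proof}

\begin{lem}\label{lift}
Let $f$ and $h$ be as in Lemma~\ref{slots}, and let $\widehat D$ be the set of points of $X_k(M)$ with a source in $D$. Extend $f$ to $\widehat D$ by
\[\widehat f\langle c,t,\sigma\rangle=\langle f(c),h(t),\sigma\rangle\qquad(c\in D).\]
Then $\widehat f$ is a $k$-map. The set $E(\widehat D)$ consists of $E(D)$ and the events $[c,t,\sigma]$ with $c\in D$, and $\widehat f[c,t,\sigma]=[f(c),h(t),\sigma]$.
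\end{lem}

\begin{proof}
If $t$ is a sweep, so is $h(t)$. For $c,d\in D$ we have $c\wedge d\succ t$ if and only if $f(c)\wedge f(d)\succ h(t)$. So the stated maps on leaves and on events are well defined and injective. The map on events is increasing, since it preserves the order of slots, the order of threads in a slot, and signs. By \eqref{meet}, $\widehat f$ is increasing and induces this map on events. Finally, if $x\in X_k(A)$, then $\pi(x)\in D$. If $x$ is a leaf, then $x=\langle\pi(x),\slot(\beta(x)),\sigma\rangle$, and $g$ preserves this description. Thus $\widehat f$ extends $g$.
\end{proof}

The next lemma is the heart of the matter. The sweeps provide enough room to place one new point at the cost of one level.

\begin{lem}\label{total}
For every $k$ there is a $k$-map with domain $X_k(M)$.
\end{lem}

\begin{proof}
By saturation it is enough to find a $k$-map on $X_k(A)\cup B$ for each finite $B\subseteq X_k(M)$. We induct on $|B|$, for all $k$ at once. If $B\subseteq A$, use $g$. Otherwise fix $x\in B\setminus A$. By saturation again, it is enough to find a good map on each finite $C$ with $B\subseteq C\subseteq X_k(A)\cup B$ and $|C|\geq2$.

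Let $D=X_{k+1}(A)\cup\pi(B\setminus\{x\})$. By induction there is a $(k+1)$-map $f$ on $D$. Take $h$ and $\widehat f$ from the two preceding lemmas. Since $C\setminus\{x\}\subseteq\widehat D$, we use $\widehat f$ on this set, and it remains to find an image for $x$. Choose $y\in C\setminus\{x\}$ so that $u=x\wedge y$ is as late as possible. Note that $\pi(y)\in D$.

First suppose that some $x'\in\widehat D$ satisfies $x\wedge x'\succ u$. By \eqref{ultra}, the points $x$ and $x'$ have the same meets and order relations with every element of $C\setminus\{x\}$. So we may send $x$ to $\widehat f(x')$.

Now suppose that there is no such $x'$. By \eqref{meet}, $u$ is the least of $\beta(x)$, $\beta(y)$, and $\pi(x)\wedge\pi(y)$. If $u=\beta(x)$, then $\pi(y)$ is a source of $x$, and we could take $x'=x$. If $u=\beta(y)$, we could take $x'=\pi(y)$. Hence
\[u=\pi(x)\wedge\pi(y)\in E_{k+1}(M),\qquad u\prec\beta(x),\qquad u\prec\beta(y).\]
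If $u$ were the meet of two points of $D$, one of them would pass through the same child of $u$ as $\pi(x)$, and we could take it as $x'$. So $u\notin E(D)$, and therefore $h(u)$ is a sweep. Let $\sigma$ be $-$ if $x<y$ and $+$ otherwise, and put
\[x^*=\langle f(\pi(y)),h(u),\sigma\rangle,\qquad u^*=\beta(x^*).\]
We check that $x$ may be sent to $x^*$.

No $w\in E(\widehat D)$ has slot $u$, and the slot of $\widehat f(w)$ is $h(\slot(w))$. So the map on events remains increasing when we extend it by $u\mapsto u^*$. In particular $u^*\prec\beta(\widehat f(y))$. As $f(\pi(y))$ is a source of both $x^*$ and $\widehat f(y)$, \eqref{meet} shows that $x^*\wedge\widehat f(y)=u^*$, and that $x^*<\widehat f(y)$ if and only if $x<y$.

Let $z\in C\setminus\{x\}$, so that $y\wedge z\neq u$. If $y\wedge z\prec u$, then by \eqref{ultra} we have $x\wedge z=y\wedge z$, and $x$ and $y$ are on the same side of $z$. If $y\wedge z\succ u$, then $x\wedge z=u$, and $y$ and $z$ are on the same side of $x$. The same case applies to $x^*$, $\widehat f(y)$, and $\widehat f(z)$, with $u^*$ in place of $u$. Thus the extended map is good.
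\end{proof}

\begin{proof}[Proof of Theorem~\ref{qe}]
Fix $m\geq3$ and an $m$-map $f_m$ on $X_m(M)$. For $k=m-1,\ldots,0$, obtain $h_k$ and $f_k=\widehat{f_{k+1}}$ from Lemmas~\ref{slots} and~\ref{lift}. Then $f_k$ is defined on all of $X_k(M)$ and $E_k(M)$, and $h_k$ takes events to events and sweeps to sweeps. By construction these maps extend $g$, preserve the relations of level below $m$ and their negations, and commute with all functions of level below $m$ except possibly $u\mapsto u^\pm$, $\pi$, and $\lfloor\cdot\rfloor$. We treat these in turn.

\begin{claim}\label{c1}
If $k\leq m-1$, then $f_k(u^\pm)=f_k(u)^\pm$ for all $u\in E_k(M)$.
\end{claim}

Write $f=f_{k+1}$ and $h=h_k$. For a $t$-thread $\theta$, let $\theta^*$ be the $h(t)$-thread containing $f(\theta)$. The map $\theta\mapsto\theta^*$ is increasing. We assert that if $t'=t+n$ with $n\in\N$, then the $t'$-threads inside $\theta$ correspond in this way to \emph{all} of the $h(t')$-threads inside $\theta^*$. It is enough to consider $n=1$. If $t'$ is a sweep, then no thread splits on either side. If $t'$ is an event $c\wedge d$, then the only $t$-thread which splits is the one containing $c$ and $d$, and the only $h(t)$-thread which splits is the one containing $f(c)$ and $f(d)$. Each splits into two parts, which separate these two points. This proves the assertion.

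Let $t=\slot(u)$ and let $t'$ be the first sweep strictly after $t$. It is at finite distance from $t$, so $h(t')$ is the first sweep strictly after $h(t)$. If $u=[c,t,+]$, then $u^+=\langle c,t,+\rangle$. Otherwise define a $t$-thread $\theta$ as follows: if $u=[c,t,-]$ it is the thread of $c$, and if $u\in E_{k+1}$ it is the right one of the two threads created by $u$. By \eqref{meet}, $u^+$ is the left leaf shed at $t'$ by the leftmost $t'$-thread inside $\theta$. By the assertion, $f_k$ preserves these descriptions. The same argument, with the sides exchanged, applies to $u^-$.

\begin{claim}\label{c2}
If $k\leq m-2$, then $f_{k+1}\circ\pi=\pi\circ f_k$, and $f_k$ takes consecutive elements of $E_k(M)$ to consecutive elements of $E_k(N)$.
\end{claim}

In this paragraph $e$ ranges over $E_{k+1}$, and $e^\pm$ is computed in $X_{k+1}$. The least points of the $t$-threads are $\min X_{k+1}$ and the points $e^+$ with $e\preceq t$. By Claim~\ref{c1}, $f_{k+1}$ takes these to least points of $h_k(t)$-threads, which proves the first statement. Within a sweep $t$, the consecutive pairs of events are those of the forms
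\[\big([c,t,-],[c,t,+]\big)\qquad\text{and}\qquad\big([e^-,t,+],[e^+,t,-]\big)\text{ with }e\prec t.\]
Every other consecutive pair consists of the last event in some slot $t$ and the first event in slot $t+1$. The first and last events in a sweep $t$ are $[\min X_{k+1},t,-]$ and $[\max X_{k+1},t,+]$, while any other slot contains only itself. All of these descriptions are preserved.

\begin{claim}
If $k\leq m-3$, then $\lfloor h_k(t)\rfloor=f_{k+1}(\lfloor t\rfloor)$.
\end{claim}

Let $e=\lfloor t\rfloor$, and let $e'$ be its successor in $E_{k+1}(M)$. Then $f_{k+1}(e)\preceq h_k(t)\prec f_{k+1}(e')$, and these two events are consecutive by Claim~\ref{c2}.

\smallskip

So our maps embed $M$ into $N$ over $g$ with respect to all symbols of level at most $m-3$. Since $m$ is arbitrary and a formula contains only finitely many symbols, $g$ preserves existential formulas.
\end{proof}

We draw two consequences, both by induction on terms.

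\begin{prop}\label{towerdistal}
Every tower is distal.
\end{prop}

\begin{proof}
Let $(a_i)_{i\in\Q}$ and $b$ be as in Fact~\ref{distal}(2). Below, $I$ is an open interval of $\Q$ containing $0$, which we shrink as needed. Call a sequence $(c_i)_{i\in I}$ \emph{internal} if $c_i=s(a_i,d)$ for a term $s$ and a fixed tuple $d$ of elements $a_j$ with $j\notin I$. Any finitely many internal sequences together form an indiscernible sequence.

We claim that for each term $s$, the sequence $s(a_i,b)$ is constant or internal on some $I$. The only nontrivial step of the induction is the meet of a term with constant value $c$ and a term whose values $(c_i)_{i\in I}$ form a nonconstant internal sequence. Here $(c_i)_{i\in I}$ is strictly monotone, and $(c_i)_{i\in I\setminus\{0\}}$ is indiscernible over $c$. Since the tree is binary, for $i<j<l$ the events $c_i\wedge c_j$ and $c_j\wedge c_l$ are distinct, and the earlier one is $c_i\wedge c_l$. By symmetry assume that $c_i\wedge c_j$ is the earlier one. Then $u_i=c_i\wedge c_j$ does not depend on $j>i$, and $(u_i)$ is increasing. The truth value of $c\wedge c_i\prec u_i$ is the same for all $i\neq0$.

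If it is true, fix $i<0$ in $I$. By \eqref{ultra}, $c\wedge c_j=c\wedge c_i$ for all $j>i$, so the meet is constant near $0$. If it is false, then for any $i\in I$ and any nonzero $j>i$ in $I$ we have $c\wedge c_j\succeq u_j\succ c_i\wedge c_j$, whence $c\wedge c_i=c_i\wedge c_j$. Fixing one $j>0$, we see that the meet is internal near $0$. This proves the claim.

Now consider an atomic formula $\varphi(a_i,b)$. If its terms are all constant or all internal, its truth value is constant on $I$. Otherwise it compares a constant $c$ with a strictly monotone internal sequence $(c_i)$. The $c_i$ with $i\neq0$ all lie strictly on one side of $c$, and hence so does $c_0$. In each case $\varphi(a_0,b)$ is equivalent to $\varphi(a_i,b)$ for $i\neq0$. We conclude by Theorem~\ref{qe}.
\end{proof}

If $\mc T\preceq M$, then $E_k$ and $T_k$ are initial segments of $E_k(M)$ and $T_k(M)$. Also, each $c\in X_k(M)$ has a unique \emph{standard part} $\st(c)\in X_k$, for which $c\wedge\st(c)$ comes after every element of $E_k$. Indeed, for $u\in E_k$ the relation $x\wedge y\succ u$ has finitely many classes. So the sets $\{x\in X_k:x\wedge c\succ u\}$ form a chain of nonempty closed sets, and they meet in one point.

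\begin{prop}\label{external}
Let $\mc T$ be a tower and $\varphi(\bar x,\bar y)$ a formula. The sets $\varphi(\mc T,\bar b)$, for $\bar b$ in elementary extensions of $\mc T$, are uniformly definable in $\mc T$. In particular, so are the unions of chains of sets defined in $\mc T$ by instances of $\varphi$.
\end{prop}

\begin{proof}
We claim that for every term $s(\bar x,\bar y)$ and every $\bar b$, the tuples $\bar x$ from $\mc T$ can be partitioned into finitely many definable pieces, on each of which $s(\bar x,\bar b)$ is either constant or equal to a term $s'(\bar x,\bar d)$ with $\bar d$ in $\mc T$. Moreover, the number of pieces is bounded, and the formulas and terms involved come from finite lists, independently of $\bar b$.

Again the only nontrivial step is the meet of a constant $c$ and a term $s'(\bar x,\bar d)$. Where $s'(\bar x,\bar d)=\st(c)$, the meet is constant. Elsewhere it equals $\st(c)\wedge s'(\bar x,\bar d)$, by \eqref{ultra}. This proves the claim.

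By Theorem~\ref{qe}, it remains only to consider comparisons between a nonstandard constant $c$ and standard values. In the sorts $E_k$ and $T_k$, such a $c$ is above all standard values. In $X_k$, the standard solutions of $x<c$ are those of $x<\st(c)$ or those of $x\leq\st(c)$. This proves the first statement. The second follows because, by compactness, the union of a nonempty chain of instances of $\varphi$ has the form $\varphi(\mc T,\bar b)$ with $\bar b$ in an elementary extension.
\end{proof}

\subsection{Towers in the real line}

We will use the following uniform bound on growth, from \cite[C.4]{DM}.

\begin{fact}\label{growth}
If $G:\R^n\times\R\to\R$ is definable in $\mc R$, then there are functions $\phi:\R\to\R$ and $\rho:\R^n\to\R$, definable in $\mc R$, such that $|G(\bar w,s)|<\phi(s)$ whenever $s>\rho(\bar w)$.
\end{fact}

Say that $\mc R$ is \emph{dominated} if some increasing function $\Phi:\R\to\R$ eventually exceeds each definable unary function. Exponentially bounded structures are dominated. So are all $\mc R$ in a countable language: apply Fact~\ref{growth} to the countably many $\emptyset$-definable $G$ and diagonalize.

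\begin{thm}\label{embed}
Suppose that $\mc R$ is dominated and $\mc T$ is a tower. Then there is a set $X\subseteq\R$, homeomorphic to $X_0$, such that $\langle\mc R,X\rangle$ is distal. If $X_0$ is countable, then every subset of $\R$ definable in $\langle\mc R,X\rangle$ has interior or is countable.
\end{thm}

\begin{proof}
Choose reals $\varepsilon_u>0$, for $u\in E_0$, such that whenever $u\prec v$,
\[\varepsilon_v\leq\varepsilon_u/2\qquad\text{and}\qquad1/(2\varepsilon_v)>\Phi(1/\varepsilon_u).\]
Identify $x\in X_0$ with the real number $\sum\{\varepsilon_u:u^+\leq x\}$, and let $X$ be the resulting set. If $x<y$, then $y-x$ is the sum of the $\varepsilon_u$ with $x\leq u^-<u^+\leq y$, and the earliest such $u$ is $x\wedge y$. Hence
\begin{equation}\label{distance}
\varepsilon_{x\wedge y}\leq y-x\leq2\varepsilon_{x\wedge y}\qquad\text{and}\qquad u^+-u^-=\varepsilon_u.
\end{equation}
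So the identification is an order-preserving homeomorphism.

Let $\mc X$ be the structure induced on $X$ by $\mc T$. It is distal by Proposition~\ref{towerdistal}. Every sort of $\mc T$ is the image of a $\emptyset$-definable partial map on $X^2$, so parameters from $\mc T$ can be replaced uniformly by parameters from $X$. Thus Proposition~\ref{external} gives hypothesis (2) of Theorem~\ref{transfer}. The next two claims complete the proof.

\begin{claim}
All relations of $\mc X$ are $\emptyset$-definable in $\langle\R;+,<,X\rangle$.
\end{claim}

We interpret $\mc T$. The set $X_k$ is the $k$th derivative of $X$. Identify $u\in E_0$ with the pair $(u^-,u^+)$ of consecutive points of $X$. By \eqref{distance}, $\prec$ orders these gaps by decreasing length, and $x\wedge y$ is the longest gap between $x$ and $y$. The set $E_k$ consists of the meets of distinct points of $X_k$. For a leaf $x\in X_k\setminus X_{k+1}$, the event $\beta(x)$ is the latest $x\wedge y$ with $y\in X_k\setminus\{x\}$. The sources of $x$ are the $c\in X_{k+1}$ with $x\wedge c=\beta(x)$, and its sign records on which side of them it lies. An element of $E_k$ is the first in its slot if and only if it lies in $E_{k+1}$ or is $\beta(x)$ for a leaf $x<\min X_{k+1}$. So $T_k$ is a definable quotient of $E_k$. The remaining symbols are definable from these.

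\begin{claim}
Hypothesis (1) of Theorem~\ref{transfer} holds.
\end{claim}

By compactness it suffices to show that, for a tuple $\bar x$ of points of the predicate $X$ in an elementary extension of $\langle\mc R,X\rangle$, the $\mc X$-type of $\bar x$ over $X$ determines its $\mc L$-type over $\R$. The former determines the standard parts of the entries. So we may assume that these occur in $\bar x$, and that $\bar x$ is increasing.

Consider the pairs of consecutive entries which have the same standard part. Their meets are nonstandard and pairwise distinct. List the meets as $u_1\prec\cdots\prec u_r$, and let $d_j>0$ be the difference of the pair with meet $u_j$. Each entry of $\bar x$ is its standard part plus or minus a sum of some of the $d_j$, in a way determined by the $\mc X$-type. So it suffices to show that the $\mc L$-type over $\R$ of the elements $b_j=1/d_j$ depends only on $r$.

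Let $\phi$ be a unary function definable in $\mc R$. For all sufficiently late $u\in E_0$, all $v\succ u$, and all $s\in[1/(2\varepsilon_u),1/\varepsilon_u]$, we have $\phi(s)<1/(2\varepsilon_v)$. This is a first-order statement, so by \eqref{distance} we get $\phi(b_j)<b_{j+1}$.

We now show by induction that $b_j$ is greater than every element $\mc L$-definable over $\R\cup\{b_1,\ldots,b_{j-1}\}$. For $j=1$ this holds because $u_1$ is nonstandard. Assume it for $j$, let $G$ be definable in $\mc R$, and take $\phi$ and $\rho$ from Fact~\ref{growth}. Then $b_j>\rho(b_1,\ldots,b_{j-1})$, so
\[G(b_1,\ldots,b_j)<\phi(b_j)<b_{j+1}.\]
This completes the induction. By o-minimality, these conditions determine the $\mc L$-type of $(b_1,\ldots,b_r)$ over $\R$.
\end{proof}

\section{Examples}

We now construct towers and read off the consequences. \textbf{In this section $\mc R$ is dominated, and a \emph{space} is a compact zero-dimensional metrizable space.}

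\subsection{Towers with a prescribed intersection}\label{existence}

A tower has no last level from which to start padding, so we build all of its levels at the same time.

\begin{prop}\label{towers}
For every infinite space $K$ there is a tower in which $\bigcap_kX_k$ is homeomorphic to $K$.
\end{prop}

\begin{proof}
Embed $K$ in $2^\omega$. Its branching nodes, suitably enumerated as $w_1,w_2,\ldots$, are the events of a timed tree whose space of branches is $K$. We describe a larger process, in which each thread carries a label in $\N\cup\{\infty\}$. Two procedures are defined by simultaneous recursion.

\begin{itemize}
\item \emph{$P(m)$, for $m\in\N$:} let $n$ be the number of events performed so far. For $k=0,\ldots,m-1$ in turn, carry out $n$ successive $k$-sweeps.
\item \emph{A $k$-sweep:} take the threads with label greater than $k$ from left to right. For each of them, shed a thread labelled $k$ on its left, run $P(k)$, shed a thread labelled $k$ on its right, and run $P(k)$ again. The thread which sheds keeps its label.
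\end{itemize}

By induction, $P(m)$ terminates and creates only threads with label less than $m$. The whole process starts with one thread labelled $\infty$. For $m=1,2,\ldots$, it performs $w_m$ on the appropriate thread labelled $\infty$, gives both halves the label $\infty$, and runs $P(m)$.

Say that an event has \emph{rank $k$} if it sheds a thread labelled $k$, and give each $w_m$ rank $\infty$. Let $(X_k,E_k)$ be the timed tree obtained by keeping only the threads with label at least $k$ and the events of rank at least $k$. In this tree the threads labelled $k$ never split. The events of rank $k$ are grouped into $k$-sweeps, and no event of greater rank occurs during a $k$-sweep. Let $T_k$ consist of $E_{k+1}$ and the $k$-sweeps, in their order of occurrence. Its first element is $w_1$.

Every event of rank greater than $k$, other than $w_1,\ldots,w_k$, is immediately followed by a run of some $P(m)$ with $m>k$. This run carries out $n$ successive $k$-sweeps before the next event of rank greater than $k$, and $n$ tends to infinity with the event. So $T_k$ is as in Definition~\ref{padding}, and $(X_k,E_k)$ is the padding of $(X_{k+1},E_{k+1})$ along $T_k$.

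Finally, $\bigcap_kX_k$ consists of the branches which never enter a thread with finite label. This is a copy of $K$.
\end{proof}

\subsection{Distal structures which are not d-minimal}

\begin{thm}\label{main}
For every infinite space $K$ there is a compact nowhere dense $X\subseteq\R$ such that:
\begin{enumerate}
\item $\langle\mc R,X\rangle$ is distal;
\item $X^{(\omega)}$ is homeomorphic to $K$, and the isolated points of $X^{(k)}$ are dense in $X^{(k)}$ for every $k\in\N$; and
\item If $K$ is countable, then every subset of $\R$ definable in $\langle\mc R,X\rangle$ has interior or is countable.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Theorem~\ref{embed} to the tower of Proposition~\ref{towers}. The set $X$ is nowhere dense since it is compact and zero-dimensional. For (3), note that each $X_k\setminus X_{k+1}$ is countable.
\end{proof}

\begin{cor}\label{answer}
There is a countable compact $X\subseteq\R$ of infinite Cantor--Bendixson rank such that $\langle\R;+,\cdot,X\rangle$ is distal. There is also an uncountable compact nowhere dense $X\subseteq\R$ such that $\langle\R;+,\cdot,X\rangle$ is distal. In both cases $\langle\R;+,\cdot,X\rangle$ and $\langle\R;+,<,X\rangle$ are NIP structures whose open cores are not d-minimal.
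\end{cor}

\begin{proof}
Take $K=\omega+1$ and $K=2^\omega$ respectively. Being closed, $X$ is definable in the open core. If $X$ is a finite union of discrete sets, then by induction on $j$, every neighborhood of a point of $X^{(j)}$ meets at least $j+1$ of them. This is impossible since no $X^{(j)}$ is empty.
\end{proof}

The second example is close to the limit set by the following result \cite[Theorem B]{HW}.

\begin{fact}\label{cantor}
An $\NTP$ expansion of $\langle\R;+,<\rangle$ defines no Cantor set.
\end{fact}

\begin{remark}
When $K=2^\omega$, the distal structure $\langle\mc R,X\rangle$ defines a decreasing sequence of compact sets $X^{(k)}$ whose intersection is a Cantor set. By Fact~\ref{cantor}, naming the intersection destroys $\NTP$.
\end{remark}

\subsection{The compact sets which occur}

Lastly we show that Fact~\ref{cantor} is the only topological obstruction.

\begin{thm}\label{classification}
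For a space $Z$ the following are equivalent:
\begin{enumerate}
\item $Z$ is homeomorphic to a subset of $\R$ definable in a distal expansion of $\mc R$.
\item $Z$ is homeomorphic to a subset of $\R$ definable in an $\NTP$ expansion of $\langle\R;+,<\rangle$.
\item For every $k\in\N$, the isolated points of $Z^{(k)}$ are dense in $Z^{(k)}$.
\end{enumerate}
In particular, these conditions hold for every countable space.
\end{thm}

We need a lemma, proved by Vaught's back-and-forth method for countable Boolean algebras.

\begin{lem}\label{unique}
Let $Z$ and $Y$ be spaces satisfying condition (3).
\begin{enumerate}
\item If $U\subseteq Z$ is clopen and meets $Z^{(\omega)}$, then every space of finite rank is homeomorphic to a clopen subset of $U$.
\item If $Z^{(\omega)}$ and $Y^{(\omega)}$ are nonempty and homeomorphic, then $Z$ and $Y$ are homeomorphic.
\end{enumerate}
\end{lem}

\begin{proof}
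By \cite{MS}, a nonempty space of finite rank is determined up to homeomorphism by the index $k$ of its last nonempty derivative and the number $n$ of points in that derivative. The set $U$ contains infinitely many isolated points of $Z^{(k)}$. The union of sufficiently small clopen neighborhoods of $n$ of them is as required in (1).

For (2), identify $Z^{(\omega)}$ and $Y^{(\omega)}$ with one space $K$. For clopen $U\subseteq Z$ and $V\subseteq Y$, write $U\sim V$ if either $U\cap K=V\cap K\neq\emptyset$, or $U$ and $V$ are homeomorphic and miss $K$. Then $Z\sim Y$, and the empty set is related only to itself.

Suppose that $U\sim V$ and that $U=U_1\sqcup U_2$ is a clopen partition. We find a clopen partition $V=V_1\sqcup V_2$ with $U_i\sim V_i$. If $U$ misses $K$, use a homeomorphism. If both $U_i$ meet $K$, extend the induced partition of $V\cap K$ to $V$. Otherwise exactly one part, say $U_1$, misses $K$. By compactness it has finite rank, and by (1) we can take $V_1$ to be a clopen copy of it in $V$. The same holds with $Z$ and $Y$ exchanged. Hence their countable algebras of clopen sets are isomorphic, and Stone duality applies.
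\end{proof}

\begin{proof}[Proof of Theorem~\ref{classification}]
(1) implies (2) by Fact~\ref{distal}. Suppose that $Z\subseteq\R$ is as in (2) and that (3) fails for some $k$. Then there is a closed interval whose intersection with $Z^{(k)}$ is nonempty and has no isolated points. This is a definable Cantor set, contradicting Fact~\ref{cantor}.

Assume (3). If $Z^{(\omega)}$ is infinite, apply Theorem~\ref{main} with $K=Z^{(\omega)}$. By Lemma~\ref{unique}(2), the resulting set $X$ is homeomorphic to $Z$. Otherwise apply Theorem~\ref{main} with $K=\omega+1$. If $Z^{(\omega)}$ is empty, then $Z$ has finite rank, and it is homeomorphic to a clopen subset of $X$ by Lemma~\ref{unique}(1). If $Z^{(\omega)}$ has $n\geq1$ points, take a clopen subset of $X$ meeting $X^{(\omega)}$ in exactly $n$ points. It is homeomorphic to $Z$ by Lemma~\ref{unique}(2). A clopen subset of $X$ is the intersection of $X$ with a finite union of intervals, so in every case a copy of $Z$ is definable in $\langle\mc R,X\rangle$.
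\end{proof}

The homeomorphism cannot in general preserve the order. The ordinal $\omega^\omega+1$ satisfies condition (3), but by \cite{AG} no set of this order type is definable in an $\NTP$ expansion of $\langle\R;+,<\rangle$.

\begin{quest}
Which order types occur for compact nowhere dense sets definable in NIP expansions of $\langle\R;+,<\rangle$?
\end{quest}

\begin{thebibliography}{99}

\bibitem{AG} P. And\'ujar Guerrero, \emph{$\mathrm{NTP}_2$ topological structures}, arXiv:2604.24522 (2026).

\bibitem{ACGZ} M. Aschenbrenner, A. Chernikov, A. Gehret, and M. Ziegler, \emph{Distality in valued fields and related structures}, Trans. Amer. Math. Soc. \textbf{375} (2022), 4641--4710.

\bibitem{AK} C. J. Ash and J. Knight, \emph{Computable Structures and the Hyperarithmetical Hierarchy}, North-Holland, 2000.

\bibitem{CS1} A. Chernikov and P. Simon, \emph{Externally definable sets and dependent pairs}, Israel J. Math. \textbf{194} (2013), 409--425.

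\bibitem{CS2} A. Chernikov and P. Simon, \emph{Externally definable sets and dependent pairs II}, Trans. Amer. Math. Soc. \textbf{367} (2015), 5217--5235.

\bibitem{DG} A. Dolich and J. Goodrick, \emph{Strong theories of ordered Abelian groups}, Fund. Math. \textbf{236} (2017), 269--296.

\bibitem{vdD} L. van den Dries, \emph{The field of reals with a predicate for the powers of two}, Manuscripta Math. \textbf{54} (1985), 187--195.

\bibitem{DM} L. van den Dries and C. Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J. \textbf{84} (1996), 497--540.

\bibitem{FKMS} H. Friedman, K. Kurdyka, C. Miller, and P. Speissegger, \emph{Expansions of the real field by open sets: definability versus interpretability}, J. Symbolic Logic \textbf{75} (2010), 1311--1325.

\bibitem{FM} H. Friedman and C. Miller, \emph{Expansions of o-minimal structures by fast sequences}, J. Symbolic Logic \textbf{70} (2005), 410--418.

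\bibitem{GH} A. G\"unayd{\i}n and P. Hieronymi, \emph{Dependent pairs}, J. Symbolic Logic \textbf{76} (2011), 377--390.

\bibitem{H} P. Hieronymi, \emph{A tame Cantor set}, J. Eur. Math. Soc. \textbf{20} (2018), 2063--2104.

\bibitem{HW} P. Hieronymi and E. Walsberg, \emph{Interpreting the monadic second order theory of one successor in expansions of the real line}, Israel J. Math. \textbf{224} (2018), 39--55.

\bibitem{KS} I. Kaplan and S. Shelah, \emph{A dependent theory with few indiscernibles}, Israel J. Math. \textbf{202} (2014), 59--103.

\bibitem{MS} S. Mazurkiewicz and W. Sierpi\'nski, \emph{Contribution \`a la topologie des ensembles d\'enombrables}, Fund. Math. \textbf{1} (1920), 17--27.

\bibitem{Miller} C. Miller, \emph{Tameness in expansions of the real field}, in Logic Colloquium '01, Lecture Notes in Logic 20, 2005, 281--316.

\bibitem{Simon} P. Simon, \emph{Distal and non-distal NIP theories}, Ann. Pure Appl. Logic \textbf{164} (2013), 294--318.

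\bibitem{W} E. Walsberg, \emph{Externally definable quotients and NIP expansions of the real ordered additive group}, Trans. Amer. Math. Soc. \textbf{375} (2022); arXiv:1910.10572.

\end{thebibliography}

\end{document}
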